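\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\alb}{\mathsf{X}}
\newcommand{\limg}{\mathcal{X}_G}
\newcommand{\til}{\mathcal{T}}
\newcommand{\esf}{\mathsf{e}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\rist}{RiSt}
\DeclareMathOperator{\Alt}{Alt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem{introthm}{Theorem}

\title{Property FW for the Sierpi\'nski carpet group, by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matte Bon, Nekrashevych and Zheng proved that the Sierpi\'nski carpet group is amenable and has Property FW. We give an elementary proof of both assertions. Property FW follows by infinite descent: a finite cut separating two ends of a Schreier graph yields another such cut of at most half the size. Amenability follows from Kesten's criterion and a resistance estimate. The proof uses no germs, limit spaces or conformal dimension. We also give short proofs of the two general theorems, on branch groups and on contracting groups, from which Property FW was first deduced.
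\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background and main application}
Let a group $G$ act on a set $X$. A subset $A\subset X$ is \emph{commensurated} if $\nu_A(g)=|gA\triangle A|$ is finite for each $g\in G$. It is \emph{transfixed} if it can be made invariant by adding and removing finitely many points. \emph{Property FW} asks that the first condition always imply the second. For a finitely generated group this means that no Schreier graph has more than one end; see \cite{Cor-survey} for this and for the connection with $\mathrm{CAT}(0)$ cube complexes.

Cornulier's question \cite{Cor-FM} on the existence of an infinite finitely generated amenable group with Property FW was settled by Matte Bon, Nekrashevych and Zheng. Their example is a group of automorphisms of the $8$-ary tree generated by four involutions, which we define in \S\ref{s-carpet}.

\begin{thm*}[\cite{MNZ25,MNZ26}]
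The Sierpi\'nski carpet group is an infinite amenable group with Property FW.
\end{thm*}

The proof of Property FW in \cite{MNZ26}, the only one we know of, has three stages. Multi-ended Schreier graphs of branch groups are compared with graphs of germs. Ends of graphs of germs are compared with local cut points of a limit space. Finally the carpet group is shown to be branch and contracting, and its limit space is identified. Amenability comes from a theorem of \cite{MNZ25} on limit spaces of conformal dimension less than $2$.

We prove Property FW by looking only at the first level of the tree. The group satisfies $G=\Alt(8)\ltimes G^8$. A lemma on commuting permutation groups shows that a multi-ended $G$-set becomes, after a finite-to-one quotient, a ring of eight copies of another $G$-set $Y$. A cut of the ring restricts to a cut of each copy. By the triangle inequality, the cuts of $Y$ seen at two opposite corners are together no larger than the original one. Hence there is no smallest cut. We also prove amenability directly, without appeal to \cite{MNZ25}.

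\subsection*{Main results}
The argument just described bypasses the two general theorems of \cite{MNZ26}. They have their own interest, and we reprove them as well. Below, $\esf(G/H)$ is the number of ends of the Schreier graph of $G/H$, and $G^0_\xi$ is the group of elements that act trivially near a boundary point $\xi$. The Schreier graph of $G/G^0_\xi$ is the \emph{graph of germs} at $\xi$.

\begin{introthm}[{\cite[Theorem 1]{MNZ26}}]\label{t-A}
Let $G\le\aut(T)$ be a finitely generated branch group with $G_\xi/G^0_\xi$ finite for all $\xi\in\partial T$, and suppose that $\esf(G/H)\ge2$. If $G/H$ is not faithful, then $G$ acts on it through a virtually abelian group. If it is faithful, then for some $\xi\in\partial T$ we have
\[H\le G_\xi,\qquad [G_\xi:H]<\infty,\qquad \esf(G/H)\le\esf(G/G^0_\xi).\]
Consequently, Property FW holds for $G$ exactly when $G$ is just-infinite and $\esf(G/G^0_\xi)=1$ for all $\xi$.
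\end{introthm}

\begin{introthm}[{\cite[Theorem 2]{MNZ26}}]\label{t-B}
If $G\le\aut(\alb^*)$ is finitely generated, contracting and self-replicating, then $\sup_\xi\esf(G/G^0_\xi)$ is finite and equals the supremum of the local degrees of the points of the limit $G$-space $\limg$.
\end{introthm}

Several ingredients come from earlier work. The idea of using commuting rigid stabilizers to map a multi-ended $G$-set to the tree is from \cite[\S4.2]{MNZ26}. The computation in Proposition \ref{p-wreath} is from \cite[\S6]{MNZ26}. Our proof of Theorem \ref{t-B} keeps the rescaling strategy of \cite[\S5.4]{MNZ26}, but dispenses with the symbolic coding. Lemma \ref{l-commuting}, which replaces \cite[\S3]{MNZ26}, combines the classical nesting argument from the theory of ends \cite{SW} with the transfer character \cite{Cor-survey}. The amenability proof is a hands-on case of the traverse-counting method of \cite{AAMV,MNZ25}, which has its roots in \cite{BV}; the constant $7/6$ in it is the well-known shorting bound for the carpet (see \cite{BB}). To our knowledge, the new steps are the descent and the disjoint-paths bound in Theorem \ref{t-germs}.

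\subsection*{Organization of the paper}
Section \ref{s-prelim} collects standard facts, and Section \ref{s-commuting} proves the lemma on commuting groups. Theorems \ref{t-A} and \ref{t-B} are proved in Sections \ref{s-branch} and \ref{s-contracting}. Section \ref{s-carpet} treats the carpet group. It uses neither \S\ref{ss-germs} nor Section \ref{s-contracting}, and can be read right after Lemma \ref{l-quotient}.

\section{Preliminaries on commensurated subsets}\label{s-prelim}

Let $G$ be generated by a finite symmetric set $S$. The Schreier graph of a $G$-set $X$ joins $x$ to $sx$ for each $s\in S$. A subset is commensurated if and only if finitely many edges leave it. For transitive $X$, the number of ends $\esf(X)$ is therefore the supremum of the $k$ such that $X$ has $k$ infinite commensurated subsets with finite pairwise intersections. Taking preimages gives
\begin{equation}\label{e-cover}
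\esf(G/H)\le\esf(G/K)\quad\text{whenever $K\le H$ has finite index in $H$.}
\end{equation}

Say that $A$ \emph{splits} a set $Z$ if $Z\cap A$ and $Z\setminus A$ are both infinite. A commensurated set that splits $Z$ also splits every translate $gZ$. The following is standard \cite{BPP,Cor-survey}.

\begin{lemma}\label{l-basic}
Let a finitely generated group $P$ commensurate $A\subset X$. Then only finitely many $P$-orbits meet both $A$ and $A^c$. Moreover, the following are equivalent: $A$ splits no $P$-orbit; $P$ transfixes $A$; $\nu_A$ is bounded on $P$.
\end{lemma}

\begin{proof}
An orbit meeting $A$ and $A^c$ contains one of the finitely many edges leaving $A$. If none of these orbits is split, then $A$ is transfixed, and so $\nu_A$ is bounded. If $\nu_A$ is bounded, the orbit of $1_A$ in the affine Hilbert space $1_A+\ell^2(X)$ has a circumcentre. This function is constant on $P$-orbits and differs from $1_A$ by an element of $\ell^2(X)$, so no orbit is split.
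\end{proof}

Thus $G$ has Property FW if and only if no transitive $G$-set is split by a commensurated subset.

\section{Commensurating actions of commuting groups}\label{s-commuting}

\begin{lemma}\label{l-commuting}
Let $P$ and $Q$ be commuting groups of permutations of a set $Z$, with $P$ finitely generated and transitive, and $Q$ infinite. Suppose that both commensurate a subset $A$ that splits $Z$. Then some finite index subgroup of $PQ$ acts on one of its orbits through a cyclic group.
\end{lemma}

\begin{proof}
The formula $\tau(q)=\sum_{z\in Z}(1_{qA}-1_A)(z)$ defines a homomorphism $\tau\colon Q\to\Z$. We claim that its kernel is finite.

The group $Q$ acts freely, by automorphisms, on the connected Schreier graph of $P$. Let $F$ be a finite connected set of vertices containing both endpoints of every edge leaving $A$. All but finitely many $q\in Q$ satisfy $qF\cap F=\varnothing$; fix such a $q$. The connected set $qF$ lies on one side of $A$. Replacing $A$ by $A^c$ only changes the sign of $\tau$, so assume $qF\subset A$. Likewise $F\subset qB$, where $B=A$ or $B=A^c$.

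An edge leaving $A\cup qB$ would have both endpoints in $F$ or in $qF$. These sets lie inside $A\cup qB$, so there is no such edge, and $A\cup qB=Z$. If $B=A$, the infinite set $A^c$ lies in the finite set $qA\setminus A$, which is absurd. So $B=A^c$ and $qA\subset A$. The inclusion is strict, since $F$ meets $A$ but not $qA$. Hence $\tau(q)\ne0$, and the claim follows.

Choose $q$ with $\tau(q)\neq0$. By the claim, $\langle q\rangle$ has finite index in $Q$. As $\nu_A(q^m)\ge|m\tau(q)|$, Lemma \ref{l-basic} shows that the set of $\langle q\rangle$-orbits split by $A$ is non-empty and finite. The group $P$ permutes this set, so a finite index subgroup $P_0\le P$ preserves one such orbit. Its elements commute with $q$, and hence act on that orbit as powers of $q$. The subgroup $P_0\langle q\rangle$ is as required.
\end{proof}

\section{Branch groups}\label{s-branch}

\subsection{Definitions and preliminaries}\label{ss-branch-def}
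Let $T$ be a locally finite rooted tree with infinite boundary $\partial T$, and let $G\le\aut(T)$ be transitive on each level. For a vertex $v$, write $|v|$ for its level, $G_v$ for its stabilizer and $T_v$ for the subtree rooted at $v$. The elements of $G$ acting trivially on $T_v$ form a subgroup $G^0_v$, and those acting trivially outside $T_v$ form a subgroup $\rist(v)$. These two subgroups commute. For a ray $\xi=(v_n)$, the group $G^0_\xi$ is the increasing union of the $G^0_{v_n}$, and is normal in the stabilizer $G_\xi$.

The group $G$ is \emph{branch} if each product $\rist(n)=\prod_{|v|=n}\rist(v)$ has finite index. In that case $\rist(v)$ is infinite, and it is finitely generated if $G$ is. We use two classical facts.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} Every non-trivial normal subgroup of $G$ contains the derived subgroup $\rist(n)'$ for some $n$ \cite{Gri}. So proper quotients of a branch group are virtually abelian. If they are all finite, $G$ is called \emph{just-infinite}.
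\item\label{B2} A branch group is not virtually abelian. Indeed, a finite index subgroup contains an element moving some vertex $v$ and a non-trivial element of $\rist(v)$, and these do not commute.
\end{enumerate}

\subsection{Commensurating actions}
In this subsection $G$ is a finitely generated branch group, and $X$ is a faithful transitive $G$-set split by a commensurated subset $A$. For each vertex $v$, let $X_v$ be the union of the $\rist(v)$-orbits that $A$ splits. Clearly $gX_v=X_{g(v)}$.

\begin{prop}\label{p-partition}
The group $G^0_v$ acts on $X_v$ through a finite group. For each $n$, the sets $X_v$ with $|v|=n$ partition $X$.
\end{prop}

\begin{proof}
By Lemma \ref{l-basic}, $X_v$ consists of finitely many $\rist(v)$-orbits. A finite index subgroup $Q\le G^0_v$ preserves each of them. Suppose that $Q$ has infinite image on one. Since $\rist(v)Q$ has finite index in $G$, Lemma \ref{l-commuting} gives a finite index subgroup $K\le G$ such that $K'$ fixes a point of $X$. Shrinking $K$, we may take it normal. Then $K'$ is normal, so it fixes every point and is trivial. This contradicts \ref{B2}, and proves the first assertion.

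If $T_v\cap T_w=\varnothing$, then $\rist(w)\le G^0_v$ has finite orbits in $X_v$ and infinite orbits in $X_w$. Thus
\begin{equation}\label{e-disjoint}
T_v\cap T_w=\varnothing\ \Longrightarrow\ X_v\cap X_w=\varnothing.
\end{equation}
The set $\bigcup_{|v|=n}X_v$ is $G$-invariant, so it remains to see that it is non-empty. If it were empty, $\nu_A$ would be bounded on each factor of $\rist(n)$, by Lemma \ref{l-basic}. Being subadditive, it would then be bounded on $G$, contrary to the same lemma.
\end{proof}

Let $\pi_n\colon X\to X^{(n)}$ be the map that collapses each $G^0_v$-orbit in $X_v$ to a point, for all $v$ of level $n$. These orbits form a $G$-invariant partition of $X$. So $X^{(n)}$ is a transitive $G$-set, $\pi_n$ is equivariant, and all its fibres have the same finite size $k_n$.

\begin{lemma}\label{l-quotient}
If $B\subset X$ is commensurated, then $\nu_{\pi_n(B)}\le\nu_B$, and $\pi_n^{-1}(\pi_n(B))\setminus B$ is finite. In particular, $\pi_n(A)$ is commensurated and splits $X^{(n)}$.
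\end{lemma}

\begin{proof}
We have $g\pi_n(B)\triangle\pi_n(B)\subset\pi_n(gB\triangle B)$. The part of $\pi_n^{-1}(\pi_n(B))\setminus B$ lying in $X_v$ is covered by finitely many of the finite sets $gB\setminus B$, one for each permutation of $X_v$ induced by $G^0_v$.
\end{proof}

\subsection{Graphs of germs}\label{ss-germs}
The first assertion below needs no hypothesis on germs.

\begin{thm}\label{t-germs}
Let $G$ be a finitely generated branch group, and let $X=G/H$ be faithful with $\esf(X)\ge2$. Then there is $\xi\in\partial T$ such that $H\le G_\xi$ and the index $k=[G^0_\xi:H\cap G^0_\xi]$ is finite.

If $G_\xi/G^0_\xi$ is finite, then so are $[G_\xi:H]$ and $m=[H:H\cap G^0_\xi]$, and $\esf(X)\le\esf(G/G^0_\xi)$. Moreover, for each commensurated $B\subset X$ there is then a commensurated $\widetilde B\subset G/G^0_\xi$ with $\nu_B-\frac km\nu_{\widetilde B}$ bounded.
\end{thm}

\begin{proof}
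Choose a commensurated $A$ splitting $X$, and let $x$ be the trivial coset. By \eqref{e-disjoint}, the vertices $v_n$ with $|v_n|=n$ and $x\in X_{v_n}$ form a ray $\xi$. It is fixed by $H$.

By Lemma \ref{l-quotient}, some fibre of $\pi_n$ lies in $A$ and another lies in $A^c$. Join the two corresponding points of $X^{(n)}$ by a simple path. Its $k_n$ lifts to $X$ are disjoint paths from $A$ to $A^c$. Hence $k_n=|G^0_{v_n}x|$ is at most the number of edges leaving $A$. The increasing sets $G^0_{v_n}x$ therefore stabilize, and $k=|G^0_\xi x|$ is finite.

Fix $n$ with $G^0_{v_n}x=G^0_\xi x$, so that $k_n=k$ and $X^{(n)}=G/G^0_\xi H$. If $G_\xi/G^0_\xi$ is finite, then $[G_\xi:H]$ and $m$ are finite, and the projection $p\colon G/G^0_\xi\to X^{(n)}$ is $m$-to-one. By Lemma \ref{l-quotient}, commensurated subsets of $X$ are, up to finite sets, preimages of commensurated subsets of $X^{(n)}$. With \eqref{e-cover}, this gives $\esf(X)=\esf(X^{(n)})\le\esf(G/G^0_\xi)$. It also gives the last assertion, with $\widetilde B=p^{-1}(\pi_n(B))$.
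\end{proof}

\begin{proof}[Proof of Theorem \ref{t-A}]
The two cases are given by \ref{B1} and Theorem \ref{t-germs}. They show that the stated conditions imply Property FW. Conversely, assume Property FW. The graphs of germs are infinite, hence one-ended. If $G$ were not just-infinite, then by \ref{B1} a finite index subgroup would admit an epimorphism $\phi$ onto $\Z$, and $G/\ker\phi$ would have two ends.
\end{proof}

\section{Contracting groups}\label{s-contracting}

\subsection{Limit spaces}
Let $\alb^*$ be the tree of words over a finite alphabet. The \emph{sections} of $g\in\aut(\alb^*)$ are defined by $g(vw)=g(v)\,g|_v(w)$. In this section $G\le\aut(\alb^*)$ is finitely generated and closed under taking sections. We assume it \emph{contracting}: one finite subset of $G$ contains all sufficiently deep sections of each element. We also assume it \emph{self-replicating}: it is transitive on $\alb$, and $g\mapsto g|_x$ maps $G_x$ onto $G$ for $x\in\alb$.

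We need the following basic facts from Nekrashevych's theory; see \cite[\S\S3.2--3.5]{Nek05}, \cite[Proposition 4.5.30]{Nek22} and \cite[Proposition 4.1]{Nek10}.
\begin{enumerate}[label=(L\arabic*)]
\item The limit $G$-space $\limg$ is a connected, locally connected, locally compact metric space. The group $G$ acts on it from the right, properly, cocompactly and isometrically.
\item\label{L2} For each word $v$, the map $I_v(\zeta)=\zeta\otimes v$ from $\limg$ to itself induces a homeomorphism $\limg/G^0_v\to\limg$ and satisfies $I_v(\zeta g)=I_{g(v)}(\zeta)\,g|_v$. Its Lipschitz constant tends to $0$ as $|v|\to\infty$.
\item There is a compact set $\til$ with $\til G=\limg$ and $\til=\bigcup_{|v|=n}I_v(\til)$ for all $n$.
\item\label{L4} All the groups $G_\xi/G^0_\xi$ are finite.
\end{enumerate}

\subsection{Tiles}
Fix a compact connected neighbourhood $K$ of $\til$, and use the finite generating set $S=\{g: Kg\cap K\neq\varnothing\}$. For $H\le G$, call the image of $Kg$ in $\limg/H$ the \emph{tile} of $gH$. Its \emph{rank} is the distance from $gH$ to $H$ in the Schreier graph.

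The tiles form a locally finite cover by compact connected sets, and two of them meet exactly when their cosets are equal or adjacent. Hence $\esf(G/H)$ is the supremum, over compact $E\subset\limg/H$, of the number of unbounded (not relatively compact) components of the complement of $E$. Also, the tiles meeting a given connected set span a connected subgraph. This has the following consequence.
\begin{enumerate}[label=($*$)]
\item\label{star} Let $O$ be a connected set whose closure meets the tile of rank $0$. If $O$ is not covered by the tiles of rank at most $r$, then it meets tiles of each rank $1,\dots,r$.
\end{enumerate}

\subsection{Cut points}
The \emph{local degree} of $\zeta\in\limg$ is the supremum of the number of components of $U\setminus\{\zeta\}$, over connected neighbourhoods $U$ of $\zeta$. Every non-empty clopen subset of $U\setminus\{\zeta\}$ accumulates at $\zeta$. So shrinking $U$ cannot lower this number, and it suffices to consider open $U$.

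\begin{proof}[Proof of Theorem \ref{t-B}]
\emph{From ends to cut points.} Suppose that $\esf(G/G^0_\xi)\ge k$, where $\xi=(v_n)$. Let $\pi\colon\limg\to L=\limg/G^0_\xi$ be the projection. Choose a non-empty compact $D\subset\limg$ such that $L\setminus\pi(D)$ has distinct unbounded components $O_1,\dots,O_k$. The closure of each meets $\pi(D)$.

By \ref{L2}, $I_{v_n}$ identifies $L$ with $\limg/H_n$, where $H_n=\{g|_{v_n}:g\in G^0_\xi\}$. Let $p_n\colon\limg\to L$ be the resulting open quotient map, and put $D_n=I_{v_n}(D)$, so that $p_n(D_n)=\pi(D)$. The sets $I_{v_n}(D\cup\til)$ meet $\til$ and have diameters tending to $0$. Along a subsequence, $D_n$ therefore converges to a point $\zeta\in\til$.

For large $n$ we have $D_n\subset K$, so $\pi(D)$ lies in the tile of rank $0$ of $\limg/H_n$. By \ref{star}, each $O_i$ meets, and hence contains, a tile of rank $2$. Thus $k\le|S|^2$, which proves finiteness.

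Let $U$ be a connected open neighbourhood of $\zeta$ with $U\cap\zeta G=\{\zeta\}$, and let $V\subset U$ be a compact neighbourhood of $\zeta$. For large $n$, the connected set $O_i$ meets the open set $p_n(\operatorname{int}V)$ and leaves the compact set $p_n(V)$. So there is $z_{i,n}\in\partial V$ with $p_n(z_{i,n})\in O_i$. We may assume that $z_{i,n}\to z_i\in\partial V$.

Suppose that $z_i$ and $z_j$ lie in the same component of $U\setminus\{\zeta\}$. Then they have a common compact connected neighbourhood $W\subset U\setminus\{\zeta\}$. It is at positive distance from $\zeta G$, so it misses $D_nG$ for large $n$. The connected set $p_n(W)$ then misses $\pi(D)$ and meets $O_i$ and $O_j$, whence $i=j$. So $\zeta$ has local degree at least $k$.

\smallskip
\emph{From cut points to ends.} Let $U$ be a connected open neighbourhood of a point $\zeta$, and let $O_1,\dots,O_k$ be distinct components of $U\setminus\{\zeta\}$. After translating, $\zeta\in\til$. Choose words $v_n$ of length $n$ with $\zeta\in I_{v_n}(\til)$. Along a subsequence, $v_n$ tends to a boundary point $\xi$, and the indicator functions of the $G^0_{v_n}$ converge pointwise to that of a subgroup $H$. Then $G^0_\xi\le H\le G_\xi$. By \ref{L4} and \eqref{e-cover}, it suffices to show that $\esf(G/H)\ge k$.

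Tile $\limg$ by identifying it with $\limg/G^0_{v_n}$ through $I_{v_n}$. The tile of rank $0$ contains $\zeta$, and the diameters of the tiles tend to $0$ uniformly. Fix $r\ge2$. For large $n$, the tiles of rank at most $r$ lie in $U$, and their union contains none of the $O_i$. Those of rank $2,\dots,r$ avoid $\zeta$. Give such a tile the colour $i$ if it lies in $O_i$, and the colour $0$ if it lies in no $O_i$. Adjacent tiles get the same colour, and by \ref{star} each of the colours $1,\dots,k$ occurs in each of these ranks.

For large $n$, the balls of radius $r$ about the base points of $G/G^0_{v_n}$ and $G/H$ are isomorphic. A diagonal argument now colours the complement of the unit ball of $G/H$ so that adjacent vertices have the same colour and each of $1,\dots,k$ occurs infinitely often. These colour classes are disjoint infinite commensurated sets.
\end{proof}

\section{The Sierpi\'nski carpet group}\label{s-carpet}

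Let $\alb=\{1,\dots,8\}$. We write $g=\sigma(g|_1,\dots,g|_8)$ for the automorphism $xw\mapsto\sigma(x)\,g|_x(w)$ of $\alb^*$. A permutation $\sigma$ alone stands for the \emph{rooted} automorphism, whose sections are trivial. The Sierpi\'nski carpet group \cite{MNZ25} is the group $G$ generated by $S=\{a,b,c,d\}$, where
\[
\begin{aligned}
a&=(12)(67)(e,e,a,e,a,e,e,a),\\
b&=(46)(58)(b,b,b,e,e,e,e,e),\\
c&=(23)(78)(c,e,e,c,e,c,e,e),\\
d&=(14)(35)(e,e,e,e,e,d,d,d).
\end{aligned}
\qquad\qquad
\begin{array}{ccc}
&b&\\
c&\boxed{\begin{matrix}1&2&3\\4&&5\\6&7&8\end{matrix}}&a\\
&d&
\end{array}
\]
In the diagram, a generator $s$ fixes the three letters on its own side and has section $s$ there; its other sections are trivial. Each of the eight pairs of neighbouring letters in the ring is exchanged by exactly one generator. The generators are involutions. A quarter turn of the diagram, applied to every letter of a word, conjugates them cyclically.

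\subsection{The wreath decomposition}

\begin{prop}[{\cite[\S6]{MNZ26}}]\label{p-wreath}
The elements $ab,bc,cd,da$ have order $6$, and $G=\Alt(\alb)\ltimes G^{\alb}$. The group $G$ is infinite, branch and just-infinite.
\end{prop}

\begin{proof}
From $(gh)|_x=g|_{h(x)}h|_x$ we get
\[ab=(12)(476)(58)(b,b,ab,e,a,e,e,a),\qquad (ab)^2=(467)(e,e,(ab)^2,e,e,e,e,e).\]
So $(ab)^6$ fixes every letter and has only $e$ and itself as sections, and is therefore trivial. Thus $ab$ has order $6$, and by symmetry so do $bc,cd,da$.

Write $(ab)^2=(467)u$ and, by symmetry, $(bc)^2=(785)u'$, where $u$ and $u'$ are supported below the letters $3$ and $1$. These two elements generate a subgroup of $\Alt\{4,\dots,8\}\times\langle u\rangle\times\langle u'\rangle$ that projects onto the first factor. That factor is perfect, so it is the derived group of this subgroup, and lies in $G$. A half turn gives $\Alt\{1,\dots,5\}\le G$. Hence $G$ contains the rooted group $\Alt(\alb)$.

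For $s\in S$ and $E\subset\alb$, let $s_E$ fix every letter and have section $s$ on $E$ and $e$ elsewhere. Removing the rooted part of $s$ and conjugating by $\Alt(\alb)$ shows that $s_E\in G$ whenever $|E|=3$. So $G$ contains $s_{\{1,2,3\}}s_{\{1,2,4\}}s_{\{1,3,4\}}=s_{\{1\}}$, and the decomposition follows.

Iterating it, we see that $G$ is level-transitive and that $\rist(n)=G^{\alb^n}$ has finite index. Since $G$ is generated by four involutions, $G/G'$ is finite. So $\rist(n)'$ has finite index too, and \ref{B1} applies.
\end{proof}

\subsection{Property FW}

\begin{thm}\label{t-FW}
The group $G$ has Property FW.
\end{thm}

\begin{proof}
For a subset $B$ of a $G$-set, put $\|B\|=\sum_{s\in S}\nu_B(s)$. Suppose that the theorem fails. Among all pairs consisting of a transitive $G$-set $X$ and a commensurated subset $A$ that splits it, choose one minimizing the positive integer $\|A\|$.

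Since $G$ is just-infinite, $X$ is faithful. By Lemma \ref{l-quotient}, we may replace $(X,A)$ with $(X^{(1)},\pi_1(A))$. Then $X=X_1\sqcup\dots\sqcup X_8$, where $gX_i=X_{g(i)}$ and $G^0_i$ acts trivially on $X_i$. The map $g\mapsto g|_1$ identifies $G_1/G^0_1$ with $G$, and so makes $Y=X_1$ a $G$-set. Choose rooted elements $t_i\in G$ with $t_i(1)=i$, and identify $\alb\times Y$ with $X$ by $(i,y)\mapsto t_iy$. The element $t_{g(i)}^{-1}gt_i$ fixes the letter $1$ and has section $g|_i$ there. Thus
\[g(i,y)=(g(i),\,g|_i\,y).\]
In particular $Y$ is transitive.

Let $A_i=\{y:(i,y)\in A\}$ and $\delta_{ij}=|A_i\triangle A_j|$. The definition of the generators gives
\begin{equation}\label{e-norm}
\|A\|=2(\delta_{12}+\delta_{23}+\delta_{35}+\delta_{58}+\delta_{87}+\delta_{76}+\delta_{64}+\delta_{41})+\sum_{s\in S}\ \sum_{i\text{ on side }s}\nu_{A_i}(s).
\end{equation}
So the $A_i$ differ from one another by finite sets. As $A$ splits $X$, each $A_i$ splits $Y$.

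Now use the triangle inequality $\nu_{A_i}(s)\le\nu_{A_j}(s)+2\delta_{ij}$ to compare the corners $1$ and $8$ with the corners $3$ and $6$:
\begin{align*}
\|A_1\|&\le\nu_{A_3}(a)+\nu_{A_1}(b)+\nu_{A_1}(c)+\nu_{A_6}(d)+2(\delta_{12}+\delta_{23})+2(\delta_{64}+\delta_{41}),\\
\|A_8\|&\le\nu_{A_8}(a)+\nu_{A_3}(b)+\nu_{A_6}(c)+\nu_{A_8}(d)+2(\delta_{35}+\delta_{58})+2(\delta_{87}+\delta_{76}).
\end{align*}
Every term on the right occurs in \eqref{e-norm}, and none is used twice. Therefore
\[\|A_1\|+\|A_8\|\le\|A\|.\]
So $A_1$ and $A_8$ are commensurated subsets that split $Y$, and one of them satisfies $\|A_i\|\le\|A\|/2$. This contradicts minimality.
\end{proof}

\subsection{Amenability}
Fix $n\ge1$. For $s\in S$ and $v\in\alb^n$, either $s|_v=e$, or else $s|_v=s$ and $s(v)=v$. Form a network with unit conductances from the Schreier graph of $\alb^n$, as follows. Add two terminals $\mathbf a$ and $\mathbf c$. Whenever $a|_v=a$, replace the $a$-loop at $v$ by an edge from $v$ to $\mathbf a$, and do the same for $c$. Let $\varepsilon_n$ be the effective conductance between the terminals.

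\begin{lemma}\label{l-conductance}
We have $\varepsilon_n\le4(6/7)^n$.
\end{lemma}

\begin{proof}
Define the \emph{column} $\kappa(v)\in\{1,\dots,3^{|v|}\}$ of a word by $\kappa(\varnothing)=1$ and, for $|v|=m$,
\[
\kappa(vx)=\begin{cases}
\kappa(v)&x\in\{1,4,6\},\\
2\cdot3^m+1-\kappa(v)&x\in\{2,7\},\\
2\cdot3^m+\kappa(v)&x\in\{3,5,8\}.
\end{cases}
\]
By induction, $c|_v=c$ implies $\kappa(v)=1$, and $a|_v=a$ implies $\kappa(v)=3^{m}$.

A generator $s$ changes $\kappa$ by at most $1$. Indeed, if $s|_v=e$, then $s(vx)=s(v)x$ and induction applies. Otherwise $s(vx)=v\,s(x)$. In this case $b$ and $d$ preserve $\kappa$, while $a$ can only exchange the values $3^m$ and $3^m+1$, and $c$ the values $2\cdot3^m$ and $2\cdot3^m+1$.

Let $m_k$ be the number of words of length $n$ in column $k$. The recursion gives $\sum_k1/m_k=(\frac13+\frac12+\frac13)^n=(7/6)^n$. Put $\kappa(\mathbf c)=0$ and $\kappa(\mathbf a)=3^n+1$. For $1\le k\le3^n$, let $\Pi_k$ be the set of edges between columns $k$ and $k+1$, so that $|\Pi_k|\le4m_k$. These sets are disjoint, and each separates the terminals. For any such family, the Nash-Williams inequality \cite[\S2.5]{LP} states that $1/\varepsilon_n\ge\sum_k1/|\Pi_k|$.
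\end{proof}

\begin{thm}\label{t-amenable}
The group $G$ is amenable.
\end{thm}

\begin{proof}
Let $s_1,s_2,\dots$ be independent and uniform in $S$, and let $g_t=s_t\cdots s_1$. By Kesten's criterion \cite{Kes}, it suffices to show that $\rho=\limsup_t\mathbb P(g_{2t}=e)^{1/(2t)}$ equals $1$.

For $v\in\alb^n$, call $s_j|_{g_{j-1}(v)}\in S\cup\{e\}$ the \emph{output} of $v$ at time $j$. The section $g_t|_v$ is the product of the outputs up to time $t$. Write $\bar s$ for the generator opposite to $s$ in the diagram. Call $(v,j)$ a \emph{crossing} if the output of $v$ at time $j$ is a generator $s$, and its next output in $\{s,\bar s\}$ is $\bar s$. Let $N_t$ be the number of crossings with $j\le t$.

Cut the sequence of outputs of $v$ after each crossing. No piece contains two opposite generators. By Proposition \ref{p-wreath}, the product of a piece lies in a dihedral group of order $12$ generated by two elements of $S$, and so has word length at most $6$. Writing $\ell$ for word length, we obtain
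\begin{equation}\label{e-length}
\sum_{v\in\alb^n}\ell(g_t|_v)\le6(N_t+8^n).
\end{equation}

Let $h(w)$ be the probability that $w\in\alb^n$ outputs $c$ before $a$. This is the harmonic function on the network with $h(\mathbf a)=0$ and $h(\mathbf c)=1$. The current into $\mathbf a$ is thus $\varepsilon_n=\sum_{w:\,a|_w=a}h(w)$. The element $g_{j-1}$ permutes $\alb^n$ and is independent of $s_j,s_{j+1},\dots$. So the expected number of crossings at time $j$ with output $a$ is $\varepsilon_n/4$. By symmetry the same holds for $b,c,d$, and $\mathbb EN_t=\varepsilon_nt$.

By Markov's inequality and \eqref{e-length}, with probability at least $1/2$ the element $g_t$ lies in the set $F_t$ of elements whose level $n$ sections have total length at most $12\varepsilon_nt+6\cdot8^n$. Such an element is determined by a permutation of $\alb^n$ and by the list of its sections, which can be written using four letters and a comma. Hence $|F_t|\le M_n5^{12\varepsilon_nt}$, with $M_n$ independent of $t$. Since the walk is symmetric, the Cauchy--Schwarz inequality gives
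\[\mathbb P(g_{2t}=e)=\sum_{g\in G}\mathbb P(g_t=g)^2\ge\frac1{4|F_t|}.\]
Thus $\rho\ge5^{-6\varepsilon_n}$ for every $n$, and $\rho=1$ by Lemma \ref{l-conductance}.
\end{proof}

Proposition \ref{p-wreath} and Theorems \ref{t-FW} and \ref{t-amenable} together prove the first theorem of the introduction.

\begin{thebibliography}{AAMV16}

\bibitem[AAMV16]{AAMV} G.~Amir, O.~Angel, N.~Matte Bon and B.~Vir\'ag, \emph{The Liouville property for groups acting on rooted trees}, Ann. Inst. Henri Poincar\'e Probab. Stat. 52 (2016).

\bibitem[BB90]{BB} M.~T.~Barlow and R.~F.~Bass, \emph{On the resistance of the Sierpi\'nski carpet}, Proc. Roy. Soc. London Ser. A 431 (1990).

\bibitem[BV05]{BV} L.~Bartholdi and B.~Vir\'ag, \emph{Amenability via random walks}, Duke Math. J. 130 (2005).

\bibitem[BPP95]{BPP} L.~Brailovsky, D.~V.~Pasechnik and C.~E.~Praeger, \emph{Subsets close to invariant subsets for group actions}, Proc. Amer. Math. Soc. 123 (1995).

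\bibitem[Cor13]{Cor-survey} Y.~Cornulier, \emph{Group actions with commensurated subsets, wallings and cubings}, arXiv:1302.5982.

\bibitem[Cor15]{Cor-FM} Y.~Cornulier, \emph{Irreducible lattices, invariant means, and commensurating actions}, Math. Z. 279 (2015).

\bibitem[Gri00]{Gri} R.~I.~Grigorchuk, \emph{Just infinite branch groups}, in New horizons in pro-$p$ groups, Progr. Math. 184, Birkh\"auser, 2000.

\bibitem[Kes59]{Kes} H.~Kesten, \emph{Full Banach mean values on countable groups}, Math. Scand. 7 (1959).

\bibitem[LP16]{LP} R.~Lyons and Y.~Peres, \emph{Probability on trees and networks}, Cambridge University Press, 2016.

\bibitem[MNZ25]{MNZ25} N.~Matte Bon, V.~Nekrashevych and T.~Zheng, \emph{Liouville property for groups and conformal dimension}, Invent. Math. (2025), doi:10.1007/s00222-025-01360-x.

\bibitem[MNZ26]{MNZ26} N.~Matte Bon, V.~Nekrashevych and T.~Zheng, \emph{Commensurating actions and self-similar groups}, arXiv:2607.13776.

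\bibitem[Nek05]{Nek05} V.~Nekrashevych, \emph{Self-similar groups}, Math. Surveys Monogr. 117, Amer. Math. Soc., 2005.

\bibitem[Nek10]{Nek10} V.~Nekrashevych, \emph{Free subgroups in groups acting on rooted trees}, Groups Geom. Dyn. 4 (2010).

\bibitem[Nek22]{Nek22} V.~Nekrashevych, \emph{Groups and topological dynamics}, Grad. Stud. Math. 223, Amer. Math. Soc., 2022.

\bibitem[SW79]{SW} P.~Scott and T.~Wall, \emph{Topological methods in group theory}, in Homological group theory, London Math. Soc. Lecture Note Ser. 36, 1979.

\end{thebibliography}

\end{document}
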